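\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}

\newcommand{\M}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fl}{\mathscr F}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\tW}{\widetilde W}
\newcommand{\tV}{\widetilde V}
\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\gl}{\mathfrak{gl}}
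\newcommand{\GL}{\mathrm{GL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title[$\sigma$-quiver varieties and Slodowy slices]{$\sigma$-quiver varieties and classical Slodowy slices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Li's theorem that the partial Springer resolutions of orthogonal and symplectic nilpotent Slodowy slices are $\sigma$-quiver varieties of type $A$. The matrix that Maffei attaches to a quiver representation is determined by the corner blocks of its powers, and we show that these blocks are single paths in the quiver. The effect of $\sigma$ on the matrix can be read off from this formula. Its effect on flags is then forced by the birationality of the Springer map in type $A$.
\end{abstract}

\maketitle

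\section{Introduction}

Nakajima's quiver varieties~\cite{N94} of type $A$ have a second description in terms of linear algebra. By a theorem of Maffei~\cite{M05}, conjectured by Nakajima, they parametrize pairs $(X,F)$, where $X$ lies in a Slodowy slice of $\gl_N$ and $F$ is a partial flag with $XF_i\subseteq F_{i+1}$. A bilinear form on $\mathbb C^N$ gives the operation
\begin{equation}\label{intro}
(X,F)\longmapsto(-X^*,F^\perp),
\end{equation}
whose fixed points form the analogous varieties for orthogonal and symplectic groups.

In his work on symmetric pairs, Li~\cite{Li19} introduced an isomorphism $\sigma$ of quiver varieties and called its fixed loci $\sigma$-quiver varieties. In the case that concerns us, $\sigma$ is a transpose followed by the reflection functor of the longest Weyl group element. The aim of this note is to reprove the following result, which is Theorem~A of~\cite{Li19}, in the full form given in Theorem~6.2.1 and Section~8.3 there. It is the source of the rectangular symmetry and of the row and column removal isomorphisms in {\it loc.\ cit.}

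\begin{thrm}[Theorems~\ref{main} and~\ref{base}, Corollary~\ref{classical}]\label{A}
The Nakajima--Maffei isomorphism carries $\sigma$ to the operation~\eqref{intro}. Hence the partial Springer resolutions of nilpotent Slodowy slices in $\mathfrak o_N$ and $\mathfrak{sp}_N$, together with these slices, are $\sigma$-quiver varieties of type $A$.
\end{thrm}

The difficulty is that Maffei's morphism is defined by a recursion, while the reflection functor is a composition of many simple reflections. The proof in~\cite{Li19} has three parts. It computes the longest reflection functor on cotangent bundles of flag varieties (Section~6.2), checks each of Maffei's transversality conditions against the transpose (Section~8.1), and shows by a block computation and an induction over the Weyl group that Maffei's embedding commutes with every simple reflection (Section~8.2). We replace all three by one formula and a density argument. In the formula, $x_i,y_i,p_i,q_i$ are the maps of a quiver representation, $P_k$ includes the generators of the Jordan blocks of size $k$, and $Q_j$ projects onto the socles of the blocks of size $j$.

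\begin{thrm}[Lemma~\ref{separate}, Proposition~\ref{formula}]\label{B}
A point $X$ of the Slodowy slice is determined by the maps $Q_jX^mP_k$. For the point given by Maffei's morphism, these maps are constant when $m<\max(j,k)$, and otherwise
\[
Q_jX^mP_k=q_j\,y_j\cdots y_{m-1}\,x_{m-1}\cdots x_k\,p_k.
\]
\end{thrm}

Reflection functors leave the right-hand side unchanged, and the transpose reverses it. So $\sigma$ sends $X$ to $-X^*$. A generic $X$ admits only one flag, so $\sigma$ must send $F$ to $F^\perp$. No reflection functor is ever computed.

To identify the affine $\sigma$-quiver variety, which is defined as an image, one must also know that every fixed matrix admits a fixed flag. This point is left implicit in~\cite{Li19}. We prove it in Proposition~\ref{flags}, which is independent of the rest of the argument.

Like~\cite{Li19}, we take as known Maffei's theorem for $\gl_N$ and the existence of reflection functors. Beyond these we use only standard facts on nilpotent orbits. From~\cite{Li19} we take definitions only.

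Several of the ideas have antecedents. Henderson and Licata~\cite[Section~4]{HL14} studied diagram involutions of two-row slices by working first on the affine variety and then passing to the resolution, and we follow this plan. That reflection functors fix path invariants goes back to Lusztig~\cite{L00}. Matrix coefficients between extreme weight spaces appear in the quasideterminants of De~Sole, Kac and Valeri~\cite{DKV18}. Mirkovi\'c and Vybornov~\cite{MV22} found an explicit variant of Maffei's map, but for a different slice, which is not adapted to bilinear forms. For a realization of classical slices as fixed loci in affine Grassmannians, see Lu, Wang and Weekes~\cite{LWW25}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Nakajima varieties and Slodowy slices}

In this section, we fix notation and state the results to be quoted. All varieties are complex and reduced.

\subsection{Quiver varieties of type $A_n$}

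Let $V=\bigoplus_{i=1}^nV_i$ and $W=\bigoplus_{i=1}^nW_i$ have dimension vectors $\bv$ and $\bw$, and put $V_i=0$ for all other $i$. Let $\Lambda(\bv,\bw)$ be the variety of tuples $\bx$ of linear maps
\[
x_i:V_i\to V_{i+1},\quad y_i:V_{i+1}\to V_i,\quad p_i:W_i\to V_i,\quad q_i:V_i\to W_i
\]
satisfying $y_ix_i-x_{i-1}y_{i-1}=p_iq_i$. Its affine quotient by $\prod\GL(V_i)$ is $\M_0(\bv,\bw)$.

We write $\M_+(\bv,\bw)$ for the quiver variety with parameter $\zeta=(\xi,0)$, where all $\xi_i>0$, and $\M_-(\bv,\bw)$ for the one with all $\xi_i<0$. The first consists of the orbits $[\bx]$ for which no nonzero graded $(x,y)$-invariant subspace of $V$ lies in $\ker q$. The second consists of those for which no proper such subspace contains $\im p$. Both have projective morphisms $\pi$ to $\M_0(\bv,\bw)$.

Put $N=\sum_jj\bw_j$ and
\[
\mu_i=\bw_i+\cdots+\bw_n-\bv_i+\bv_{i-1},\qquad 1\le i\le n+1.
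\]
For fixed $\bw$, the map $\bv\mapsto\mu$ is a bijection from $\mathbb Z^n$ onto the integer vectors with sum $N$. The simple reflection $s_i$ acts on $\bv$ by replacing $\bv_i$ with $\bv_{i-1}+\bv_{i+1}+\bw_i-\bv_i$, which interchanges $\mu_i$ and $\mu_{i+1}$. So for the longest element $w_0$, the vector $w_0*\bv$ corresponds to the reversed sequence $\mu^{\op}$. A variety indexed by a vector with a negative entry is understood to be empty.

\subsection{The isomorphism $\sigma$}

The reflection functor $S_i$ of~\cite{L00,M02,N03} is an isomorphism from the quiver variety with data $(\xi,\bv)$, for $\xi$ generic, to the one with data $(s_i\xi,s_i*\bv)$. It changes only the space $V_i$ and the maps into and out of it. One of its defining conditions is that the composition
\begin{equation}\label{reflection}
\begin{CD}
W_i\oplus V_{i-1}\oplus V_{i+1} @>{(p_i,\,x_{i-1},\,-y_i)}>> V_i @>{(q_i,\,y_{i-1},\,x_i)}>> W_i\oplus V_{i-1}\oplus V_{i+1}
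\end{CD}
\end{equation}
is unchanged. We need nothing else about it. Composing along a reduced word for $w_0$ gives $S_{w_0}:\M_-(\bv,\bw)\to\M_+(w_0*\bv,\bw)$.

Fix non-degenerate bilinear forms on all $V_i$ and $W_i$. Adjoints are defined by $(Tu,u')=(u,T^*u')$, so that $(T'T)^*=T^*T'^*$. The transpose ${}^\tau\bx$ of $\bx$ is given by
\begin{equation}\label{tau}
{}^\tau x_i=-y_i^*,\qquad{}^\tau y_i=x_i^*,\qquad{}^\tau p_i=-q_i^*,\qquad{}^\tau q_i=p_i^*.
\end{equation}
The transpose preserves $\Lambda(\bv,\bw)$ and sends orbits to orbits. It exchanges the two stability conditions, as one sees by taking orthogonal complements. So it induces an isomorphism $\tau:\M_+(\bv,\bw)\to\M_-(\bv,\bw)$ lying over an automorphism of $\M_0(\bv,\bw)$. Following~\cite{Li19}, put
\[
\sigma=S_{w_0}\tau:\M_+(\bv,\bw)\to\M_+(w_0*\bv,\bw).
\]
When $w_0*\bv=\bv$, the $\sigma$-quiver varieties are
\[
\fS_\zeta(\bv,\bw)=\M_+(\bv,\bw)^\sigma,\qquad\fS_1(\bv,\bw)=\pi(\fS_\zeta(\bv,\bw)).
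\]

\subsection{Nilpotent Slodowy slices}

Let $\tW=\bigoplus_{1\le h\le j\le n}W_j^{(h)}$, where each $W_j^{(h)}$ is a copy of $W_j$. Let $e,f\in\gl(\tW)$ have as their only nonzero blocks
\[
e=\mathrm{id}:W_j^{(h+1)}\to W_j^{(h)},\qquad f=h(j-h)\,\mathrm{id}:W_j^{(h)}\to W_j^{(h+1)}\qquad(1\le h<j).
\]
They belong to an $\mathfrak{sl}_2$-triple for which $W_j^{(h)}$ has weight $j+1-2h$. The Slodowy slice is $\Sigma=\{X\in\gl(\tW)\mid[X-e,f]=0\}$.

For a sequence $\mu=(\mu_1,\dots,\mu_r)$ of nonnegative integers with sum $N$, let $\Fl_\mu$ be the variety of flags $\tW=F_0\supseteq\cdots\supseteq F_r=0$ with $\dim F_{i-1}/F_i=\mu_i$. Its cotangent bundle $T^*\Fl_\mu$ consists of the pairs $(X,F)$ with $XF_{i-1}\subseteq F_i$ for all $i$. Put $\Pi(X,F)=X$. Let $\cO_{\mu'}$ be the nilpotent orbit whose Jordan type is dual to the decreasing rearrangement of $\mu$. We use two standard facts; see~\cite[Section~1]{M05} and~\cite[Chapters~6, 7]{CM93} for the first, and~\cite[7.4]{S80} for the second.
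\begin{itemize}
\item[(F1)] The map $\Pi$ has image $\overline\cO_{\mu'}$ and is bijective over $\cO_{\mu'}$. A matrix $X$ lies in $\overline\cO_{\mu'}$ if and only if $\rk X^k\le\rho_k(\mu)$ for all $k$, where $\rho_k(\mu)$ is the least sum that can remain when at most $k$ entries are deleted from $\mu$.
\item[(F2)] The conjugation map $\GL(\tW)\times\Sigma\to\gl(\tW)$ is smooth.
\end{itemize}
We set
\[
\cS_\mu=\overline\cO_{\mu'}\cap\Sigma,\qquad\tS_\mu=\Pi^{-1}(\Sigma)\subseteq T^*\Fl_\mu.
\]
These are denoted by $\cS_{\mu',\lambda}$ and $\tS_{\mu',\lambda}$ in~\cite{Li19}, where $\lambda=1^{\bw_1}\cdots n^{\bw_n}$.

As in~\cite[8.1]{Li19}, we equip $\tW$ with the non-degenerate form
\begin{equation}\label{form}
\langle u,v\rangle=\sum_{1\le h\le j\le n}(-1)^{j+h}\bigl(u_j^{(h)},v_j^{(j+1-h)}\bigr)_{W_j}.
\end{equation}
Since the signs alternate in $h$, and $h(j-h)$ is invariant under $h\mapsto j-h$, we have $e^*=-e$ and $f^*=-f$. The Lie algebra automorphism $\ts(X)=-X^*$ therefore preserves $\Sigma$. It preserves Jordan types, and hence also $\cS_\mu$. Put $L^\perp=\{v\mid\langle L,v\rangle=0\}$ and $(F^\perp)_i=(F_{r-i})^\perp$. Then $\ts$ lifts to an isomorphism
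\[
\ts:T^*\Fl_\mu\to T^*\Fl_{\mu^{\op}},\qquad(X,F)\mapsto(-X^*,F^\perp),
\]
which maps $\tS_\mu$ onto $\tS_{\mu^{\op}}$.

\subsection{Nakajima--Maffei theorem}

For $i\ge0$ put $\tV_i=V_i\oplus\bigoplus_{1\le h\le j-i}W_j^{(h)}$, so that $\tV_0=\tW$ and $\tV_i=0$ for $i>n$. To $\bx\in\Lambda(\bv,\bw)$, Maffei~\cite{M05} attaches maps $\tx_i:\tV_i\to\tV_{i+1}$ and $\ty_i:\tV_{i+1}\to\tV_i$. The formula
\[
\kappa(\bx)=\ty_0\tx_0
\]
defines a morphism $\kappa:\M_0(\bv,\bw)\to\Sigma$. Of the conditions defining $\tx_i$ and $\ty_i$, we need only the following, in which $\pr$ denotes projection onto a summand.
\begin{itemize}
\item[(M1)] $\tx_{i-1}\ty_{i-1}=\ty_i\tx_i$ for $i\ge1$.
\item[(M2)] The map $\tx_i$ restricts to $x_i$ on $V_i$ and to $p_{i+1}$ on $W_{i+1}^{(1)}$. For $j>i+1$, it restricts on $W_j^{(j-i)}$ to the identity map onto $W_j^{(j-i-1)}$.
\item[(M3)] We have $\pr_{V_i}\ty_i=y_i\,\pr_{V_{i+1}}$ and $\pr_{W_{i+1}^{(1)}}\ty_i=q_{i+1}\pr_{V_{i+1}}$. For $j>i+1$, we have $\pr_{W_j^{(1)}}\ty_i=\pr_{W_j^{(1)}}$.
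\end{itemize}
To locate (M2) and (M3) in Maffei's definition, note that it prescribes all blocks involving $V$ outright. It also prescribes the block $W_k^{(g)}\to W_j^{(h)}$ of $\tx_i$ when $\min(h-g+1,h-g+1+k-j)\le0$, which covers $g=k-i$, and that of $\ty_i$ when $\min(h-g,h-g+k-j)\le0$, which covers $h=1$. The blocks that he determines recursively will play no role.

\begin{thm}[{\cite[Theorem~8]{M05}}]\label{Maffei}
There is an isomorphism $\psi:\M_-(\bv,\bw)\to\tS_{\mu^{\op}}$ with $\Pi\psi=\kappa\pi$, and $\kappa$ maps $\pi(\M_-(\bv,\bw))$ isomorphically onto $\cS_{\mu^{\op}}=\cS_\mu$.
\end{thm}

The sequence $\mu^{\op}$ appears because Maffei's flags are increasing.

\section{Maffei's morphism and path invariants}

In this section, we prove Theorem~\ref{B} and compute the effect of $\sigma$ on $\kappa$.

\subsection{Corner blocks}

Let $P_k:W_k\to\tW$ be the inclusion of $W_k^{(k)}$, and let $Q_j:\tW\to W_j$ be the projection onto $W_j^{(1)}$.

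\begin{lem}\label{separate}
If $X,Y\in\Sigma$ and $Q_jX^mP_k=Q_jY^mP_k$ for all $j,k,m$, then $X=Y$.
\end{lem}

\begin{proof}
Grade $\gl(\tW)$ by $\mathfrak{sl}_2$-weights. The element $e$ has weight $2$, and the centralizer of $f$ is a graded subspace with weights $\le0$. Suppose $X\ne Y$, and let $D$ be the nonzero component of $X-Y$ of largest weight. It commutes with $f$. The spaces $W_k^{(1)}$ generate $\tW$ under $f$, so $D$ has a nonzero block $A:W_k^{(1)}\to W_j^{(c)}$. Since $Df^t=f^tD$, every block $W_k^{(1+t)}\to W_j^{(c+t)}$ of $D$ is a positive multiple of $A$.

Take $m=k+c-1$. We have
\[
X^m-Y^m=\sum_{a+b=m-1}X^a(X-Y)Y^b=\sum_{a+b=m-1}e^aDe^b+(\text{terms of lower weight}).
\]
The map $Q_je^aDe^bP_k$ is the block $W_k^{(k-b)}\to W_j^{(a+1)}$ of $D$ if both summands exist, and is zero otherwise. These are the blocks just considered, and $A$ itself occurs for $b=k-1$. So their sum is nonzero. The terms of lower weight contribute nothing, because $Z\mapsto Q_jZP_k$ vanishes in all weights but one. Hence $Q_j(X^m-Y^m)P_k\ne0$, a contradiction.
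\end{proof}

\subsection{A formula for Maffei's morphism}

For $m\ge0$, define $H_{jk}^m(\bx):W_k\to W_j$ by
\[
H^m_{jk}(\bx)=
\begin{cases}
q_j\,y_j\cdots y_{m-1}\,x_{m-1}\cdots x_k\,p_k&\text{if }m\ge\max(j,k),\\
\mathrm{id}&\text{if }j=k=m+1,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{formula}
We have $Q_j\,\kappa(\bx)^mP_k=H^m_{jk}(\bx)$ for all $\bx\in\Lambda(\bv,\bw)$.
\end{prop}

\begin{proof}
By (M1), $\kappa(\bx)^m=\ty_0\cdots\ty_{m-1}\,\tx_{m-1}\cdots\tx_0$. By (M2) and (M3),
\begin{align*}
\tx_{m-1}\cdots\tx_0P_k&=
\begin{cases}
\text{the inclusion of }W_k^{(k-m)}&\text{if }m<k,\\
x_{m-1}\cdots x_kp_k:W_k\to V_m\subseteq\tV_m&\text{if }m\ge k,
\end{cases}\\
Q_j\ty_0\cdots\ty_{m-1}&=
\begin{cases}
\pr_{W_j^{(1)}}&\text{if }m<j,\\
q_jy_j\cdots y_{m-1}\,\pr_{V_m}&\text{if }m\ge j.
\end{cases}
\end{align*}
Composing the two gives the result.
\end{proof}

\begin{cor}\label{affine}
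We have $\kappa(S_i\bx)=\kappa(\bx)$ and $\kappa({}^\tau\bx)=-\kappa(\bx)^*$. Consequently $\kappa\pi\sigma=\ts\kappa\pi$.
\end{cor}

\begin{proof}
By Lemma~\ref{separate}, it is enough to compare corner blocks. Each passage of the path $H^m_{jk}$ through $V_i$ is, up to sign, a block of the composition~\eqref{reflection}. So $S_i$ does not change $H^m_{jk}$, and the first identity follows from Proposition~\ref{formula}.

For the second, \eqref{tau} gives
\[
H^m_{jk}({}^\tau\bx)=(-1)^{m+k+1}H^m_{kj}(\bx)^*.
\]
Indeed, a sign comes from $p_k$ and from each of the $m-k$ maps $x_i$, and in the constant case $j=k=m+1$ the displayed sign is $+1$. On the other hand, \eqref{form} gives $P_j^*=Q_j$ and $Q_k^*=(-1)^{k+1}P_k$, so that for any $X$
\[
Q_j(-X^*)^mP_k=(-1)^{m+k+1}(Q_kX^mP_j)^*.
\]
For $X=\kappa(\bx)$ the two right-hand sides agree, by Proposition~\ref{formula}. Thus $\kappa({}^\tau\bx)$ and $-\kappa(\bx)^*$ are points of $\Sigma$ with the same corner blocks.
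\end{proof}

\section{$\sigma$-quiver varieties and classical Slodowy slices}

In this section, we prove Theorem~\ref{A}.

\subsection{Identification of the partial resolutions}

\begin{lem}\label{rigid}
The inclusion is the only morphism $\gamma:\tS_\mu\to T^*\Fl_\mu$ with $\Pi\gamma=\Pi$.
\end{lem}

\begin{proof}
By (F1), $\gamma$ is the inclusion on $\tS_\mu\cap\Pi^{-1}(\cO_{\mu'})$, so it suffices to show that this set is dense in $\tS_\mu$. The action map $\GL(\tW)\times\tS_\mu\to T^*\Fl_\mu$ is the base change along $\Pi$ of the smooth map in (F2), and hence is open. Let $U\subseteq\tS_\mu$ be open and nonempty. Then $\GL(\tW)\cdot U$ is open in the irreducible variety $T^*\Fl_\mu$, so it meets the open set $\Pi^{-1}(\cO_{\mu'})$. The latter is $\GL(\tW)$-stable, so $U$ meets it too.
\end{proof}

\begin{thm}\label{main}
Let the spaces $W_j$ carry arbitrary non-degenerate forms.
\begin{enumerate}
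\item There is a unique morphism $\Psi_\bv:\M_+(\bv,\bw)\to T^*\Fl_\mu$ with $\Pi\Psi_\bv=\kappa\pi$. It is an isomorphism onto $\tS_\mu$, and $\kappa$ maps $\pi(\M_+(\bv,\bw))$ isomorphically onto $\cS_\mu$.
\item We have $\Psi_{w_0*\bv}\,\sigma=\ts\,\Psi_\bv$. In particular, if $w_0*\bv=\bv$, then $\Psi_\bv$ restricts to an isomorphism $\fS_\zeta(\bv,\bw)\cong\tS_\mu^{\,\ts}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Psi_\bv=\ts^{-1}\psi\tau$. By Corollary~\ref{affine} we have $\kappa=\ts^{-1}\kappa\tau$ on $\M_0(\bv,\bw)$. So Theorem~\ref{Maffei} gives all of (1) except uniqueness, which then follows from Lemma~\ref{rigid}. By Corollary~\ref{affine} again,
\[
\Pi\,\ts^{-1}\Psi_{w_0*\bv}\,\sigma=\ts^{-1}\kappa\pi\sigma=\kappa\pi.
\]
The uniqueness in (1) now gives $\ts^{-1}\Psi_{w_0*\bv}\,\sigma=\Psi_\bv$.
\end{proof}

\begin{rem}\label{compare}
(1) The morphism $\phi\varphi$ in the statement of Li's theorem sends $[\bx]$ to the matrix $\ty_0\tx_0$ together with the flag $(\im\ty_0\cdots\ty_{i-1})_i$. By uniqueness, it is $\Psi_\bv$. The morphism $\phi_0\varphi_0$ there is $\kappa$.

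(2) If $\bw_j=0$ for all $j\ge2$, then $\tW=W_1$ with its given form, $\kappa(\bx)=q_1p_1$ and $\tS_\mu=T^*\Fl_\mu$. In this case Theorem~\ref{main} is~\cite[Theorem~6.2.1]{Li19}, on cotangent bundles of isotropic flag varieties.

(3) It matters that Lemma~\ref{rigid} is applied before taking fixed points, since Springer maps of orthogonal and symplectic groups need not be birational.
\end{rem}

\subsection{Identification of the slices}

It remains to lift fixed points from $\cS_\mu$ to $\tS_\mu$. For a form that is symmetric or alternating, this can be deduced from the description of Richardson orbits in~\cite{He78}. Li allows arbitrary signs on the $W_j$, so we treat a sum of both kinds. The induction on $L^\perp/L$ is the customary one; compare~\cite{Nam04}.

\begin{prop}\label{flags}
Let $E=E^+\oplus E^-$ be the orthogonal sum of a non-degenerate symmetric space and a symplectic space. Let $\mu=(\mu_1,\dots,\mu_r)$ have sum $\dim E$ and satisfy $\mu=\mu^{\op}$. If $X\in\overline\cO_{\mu'}\subseteq\gl(E)$ and $X=-X^*$, then there is a flag $F=F^\perp$ in $E$ with $(X,F)\in T^*\Fl_\mu$.
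\end{prop}

\begin{proof}
Taking adjoints twice is conjugation by $\mathrm{id}_{E^+}\oplus-\mathrm{id}_{E^-}$, so $X$ preserves $E^+$ and $E^-$. All subspaces below are graded for this decomposition, so their left and right orthogonals agree.

We use induction on $r$. If $r\le1$, then $X=0$ and the claim is clear. Otherwise put $a=\mu_1=\mu_r$, $\nu=(\mu_2,\dots,\mu_{r-1})$ and $d_k=\rk X^k$. It suffices to find an isotropic subspace $L\subseteq\ker X$ of dimension $a$ such that the operator $\overline X$ induced on $L^\perp/L$ satisfies
\begin{equation}\label{rank}
\rk\overline X^{\,k}\in\{d_k-2a,\ d_{k+2}\}\quad\text{for every }k.
\end{equation}
Indeed, $\rho_k(\mu)-2a$ and $\rho_{k+2}(\mu)$ are both at most $\rho_k(\nu)$, so $\overline X\in\overline\cO_{\nu'}$ by (F1). Induction gives a flag in $L^\perp/L$. As $XE\subseteq L^\perp$ and $XL=0$, its preimage, completed by $E$ and $0$, is the required flag.

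Put $I_k=\im X^k$, $K_k=I_k\cap\ker X$ and $c_k=\dim K_k=d_k-d_{k+1}$. The rule $\beta_k(X^ku,v)=\langle u,v\rangle$ defines a non-degenerate form on $I_k$, symmetric on one graded piece and alternating on the other. By its definition, for any subspace $L$,
\begin{equation}\label{perp}
X^k(L^\perp)\ \text{ is the $\beta_k$-orthogonal of }\ L\cap I_k.
\end{equation}
Taking $L=\ker X$, we see that $K_k$ has orthogonal $I_{k+1}$. So $\beta_k$ induces a non-degenerate form on $K_k/K_{k+1}$. The alternating piece of this quotient has even dimension. Hence the quotient has graded isotropic subspaces of every dimension up to half its own, and graded coisotropic subspaces of every larger dimension.

Since $d_2\le\rho_2(\mu)\le d_0-2a$, we have $2a\le c_0+c_1\le2c_0$. Choose $j\ge0$ with $c_{j+1}\le a\le c_j$. Choose $L$ of dimension $a$ with $K_{j+1}\subseteq L\subseteq K_j$, such that $L/K_{j+1}$ is $\beta_j$-isotropic if $2a\le c_j+c_{j+1}$, and coisotropic otherwise. For each $k$ put $M=X^k(L^\perp)$. There are two cases.

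\emph{Case 1: $k<j$, or $k=j$ and $2a\le c_j+c_{j+1}$.} Then $L$ is a $\beta_k$-isotropic subspace of $I_k$. This case includes $k=0$, so $L$ is isotropic in $E$. By~\eqref{perp}, $M$ contains $L$ and has dimension $d_k-a$. Thus $\rk\overline X^{\,k}=d_k-2a$.

\emph{Case 2: all other $k$.} Then $L\cap I_k$ contains $K_{k+1}$ and has coisotropic image in $K_k/K_{k+1}$. Let $l$ be its dimension. By~\eqref{perp}, $\dim M=d_k-l$, and $M\cap L=M\cap K_k$ has dimension $c_k+c_{k+1}-l$. Thus $\rk\overline X^{\,k}=d_k-c_k-c_{k+1}=d_{k+2}$.

This proves~\eqref{rank}.
\end{proof}

We say that a form has sign $+1$ if it is symmetric, and sign $-1$ if it is alternating. By~\eqref{form}, if $W_j$ has sign $\delta_j$, then the orthogonal summand $\bigoplus_hW_j^{(h)}$ of $\tW$ has sign $(-1)^{j+1}\delta_j$.

\begin{thm}\label{base}
Suppose that $w_0*\bv=\bv$ and that each $W_j$ has a sign $\delta_j$. Then the following diagram commutes, and its rows are isomorphisms.
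\[
\begin{CD}
\fS_\zeta(\bv,\bw)@>{\Psi_\bv}>>\tS_\mu^{\,\ts}\\
@V{\pi}VV@VV{\Pi}V\\
\fS_1(\bv,\bw)@>{\kappa}>>\cS_\mu^{\,\ts}
\end{CD}
\]
\end{thm}

\begin{proof}
By Theorem~\ref{main}, the diagram commutes, the top row is an isomorphism, and the bottom row is an isomorphism onto $\Pi(\tS_\mu^{\,\ts})$. This image is all of $\cS_\mu^{\,\ts}$, by Proposition~\ref{flags} applied to $E=\tW$.
\end{proof}

\subsection{Classical groups}

Let $E$ be a space with a non-degenerate form of sign $\delta$, and let $\mathfrak k$ be the Lie algebra of its isometry group. Fix an $\mathfrak{sl}_2$-triple in $\mathfrak k$, with Slodowy slice $\Sigma_{\mathfrak k}\subseteq\mathfrak k$, and a flag type $\mu=\mu^{\op}$. These data define a nilpotent Slodowy slice and its partial Springer resolution
\begin{equation}\label{Springer}
\{(X,F)\in T^*\Fl_\mu\mid X\in\Sigma_{\mathfrak k},\ F=F^\perp\}\longrightarrow\overline\cO_{\mu'}\cap\Sigma_{\mathfrak k}.
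\end{equation}

\begin{cor}\label{classical}
Suppose that $w_0*\bv=\bv$. Then $\pi:\fS_\zeta(\bv,\bw)\to\fS_1(\bv,\bw)$ is isomorphic to the map~\eqref{Springer} for a triple of Jordan type $1^{\bw_1}\cdots n^{\bw_n}$ in
\[
\mathfrak k=\mathfrak o_N\ \text{ if }\delta_j=(-1)^{j+1}\text{ for all }j,\qquad
\mathfrak k=\mathfrak{sp}_N\ \text{ if }\delta_j=(-1)^j\text{ for all }j.
\]
Every map~\eqref{Springer} arises in this way.
\end{cor}

\begin{proof}
If $\delta_j=(-1)^{j+1}\delta$ for all $j$, then $\tW$ has sign $\delta$. So $\gl(\tW)^{\ts}=\mathfrak k$ and $\Sigma^{\ts}=\Sigma_{\mathfrak k}$, and the first claim is Theorem~\ref{base}.

Conversely, start from~\eqref{Springer}, and let $\bw_j$ be the number of Jordan blocks of size $j$ of the triple. By the classification of nilpotent orbits~\cite[3.4, 5.1]{CM93}, $\bw_j$ is even whenever $(-1)^{j+1}\delta=-1$, and the numbers $\bw_j$ determine the triple up to an isometry of $E$. We may therefore give $W_j=\mathbb C^{\bw_j}$ a form of sign $(-1)^{j+1}\delta$, and identify $E$ and its triple with $\tW$ and its triple. Add equally many zeros at both ends of $\mu$, so that its length $n+1$ exceeds the size of every Jordan block. This does not change~\eqref{Springer}. The vector $\bv$ corresponding to $\mu$ satisfies $w_0*\bv=\bv$, because $\mu=\mu^{\op}$. If the varieties in~\eqref{Springer} are nonempty, then $\bv$ has nonnegative entries by Theorem~\ref{Maffei}. The first claim now applies.
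\end{proof}

\end{document}
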